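\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Sharp Constant in the Numerical Range Bound for GMRES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly GMRES can converge for matrices whose numerical range lies in a given compact convex set with nonempty interior. Beckermann's theorem gives the exact geometric rate and places the constant in front of it, asymptotically, between $1$ and $2$. We show that this constant converges and we compute its limit. The logarithm of the limit is an entropy integral over the chords of the set, weighted by harmonic measure. The same formula holds for the Arnoldi process, and no smoothness of the boundary is required. For GMRES the limit is always strictly between $1$ and $2$. For the Arnoldi process it equals $2$ exactly for ellipses.
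\end{abstract}

\section{Introduction}

\subsection{Motivation}

A classical inequality of Bernstein and Walsh limits how small a normalized polynomial can be on a planar set. Let $E\subset\C$ be compact and convex with nonempty interior $E^\circ$. Let $\Phi$ be the conformal map of $\widehat\C\setminus E$ onto the exterior of the closed unit disk with $\Phi(\infty)=\infty$ and $\Phi'(\infty)=1/\capa(E)>0$, and let $\mathcal P_k$ be the space of polynomials of degree at most $k$. If $0\notin E$ and $\gamma=1/|\Phi(0)|$, then
\[
\max_{z\in E}|p(z)|\ge\gamma^k\quad\text{ for all }p\in\mathcal P_k\text{ with }p(0)=1.
\]
When $\partial E$ is analytic, this is asymptotically exact. As Faber \cite{Fa} showed, the polynomial part $F_k$ of $\Phi^k$, now called the \emph{Faber polynomial}, is then nearly extremal.

The matrix version of this problem governs the GMRES method \cite{SS} for solving $Ax=b$. Starting from $x_0=0$, the residual after $k$ steps satisfies
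\[
\|r_k\|=\min\{\|p(A)b\|: p\in\mathcal P_k,\ p(0)=1\},
\]
where $\|\cdot\|$ denotes the Euclidean norm or the operator norm it induces. For nonnormal $A$ the eigenvalues do not control $\|r_k\|$, and a standard hypothesis is instead that the \emph{numerical range}
\[
W(A)=\{\langle Ax,x\rangle:\|x\|=1\}
\]
lies in $E$. Estimates of this type were developed by Elman \cite{El}, by Eiermann \cite{Ei}, and by Beckermann, Goreinov and Tyrtyshnikov \cite{BGT}; see \cite{Em} for a survey. Beckermann \cite{Be} proved that $\|F_k(A)\|\le2$ whenever $W(A)\subseteq E$, and deduced that
\begin{equation}\label{E:Beck}
\frac{\|r_k\|}{\|b\|}\le\frac{2}{1-\gamma^{k+1}}\,\gamma^k;
\end{equation}
see also \cite{BC}. Normal matrices show that the rate $\gamma$ cannot be lowered. Thus the worst case is known up to a factor that lies, asymptotically, between $1$ and $2$. This factor is the price of nonnormality, and our aim is to find it.

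One might hope to obtain it from the inequality
\begin{equation}\label{E:CP}
\|f(A)\|\le C\max_{z\in W(A)}|f(z)|,
\end{equation}
valid for $f$ holomorphic near $W(A)$. Crouzeix and Palencia \cite{CP} proved \eqref{E:CP} with $C=1+\sqrt2$. Recently Jin \cite{Jin}, and Lorist and Schwenninger \cite{LS}, proved it with the best constant $C=2$. However, this can at best return the factor $2$ in \eqref{E:Beck}. We will use \eqref{E:CP}, with $C=1+\sqrt2$, only to control error terms.

It is convenient to allow any point of normalization $a\in\widehat\C\setminus E$. For $p\in\mathcal P_k$, put $L_k(p)=(p/\Phi^k)(a)$, and define
\begin{equation}\label{E:R}
R_k(E,a)=\sup_{A,b}\ \min\{\|p(A)b\|:p\in\mathcal P_k,\ L_k(p)=1\}.
\end{equation}
Here $A$ runs over square matrices of all sizes with $W(A)\subseteq E$, and $b$ over unit vectors. The worst relative GMRES residual is $R_k(E,0)\gamma^k$. The choice $a=\infty$ leads to monic polynomials, and hence to the Arnoldi process \cite{GT}.

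\subsection{Main Results}

We prove that $R_k(E,a)$ converges, and we give a formula for the limit. Let $s$ denote arclength on $\partial E$ and $n_\zeta$ the outer unit normal at $\zeta$. Let $\omega$ be harmonic measure for $\widehat\C\setminus E$ at $a$, and let $\omega'=d\omega/ds$. Set
\begin{equation}\label{E:rho}
K(\sigma,\zeta)=\frac{\Re\big((\zeta-\sigma)\overline{n_\zeta}\big)}{\pi|\zeta-\sigma|^2},
\qquad
\rho(\sigma,\zeta)=\omega'(\sigma)K(\sigma,\zeta).
\end{equation}
Thus $K$ is the double-layer kernel. Our main result, Theorem~\ref{T:main}, states that $R_k(E,a)\to c(E,a)$, where
\begin{equation}\label{E:c}
\log c(E,a)=\iint_{\{\rho>0\}}\rho(\sigma,\zeta)\,
\log\Big(1+\frac{\rho(\zeta,\sigma)}{\rho(\sigma,\zeta)}\Big)\,ds(\sigma)\,ds(\zeta).
\end{equation}
The formula has a simple meaning. Choose $\sigma\in\partial E$ according to harmonic measure, and draw a line through $\sigma$ in a uniformly random direction. An observer who sees only the line knows that $\sigma$ is one of the two ends of a chord. Then $\log c(E,a)$ is the expected entropy of the choice between these two ends. As far as we know, the limit was not previously known to exist in the GMRES case, even for a disk.

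In Section~\ref{sec:lines}, we replace the matrices by scalar functions on the set of lines that meet $E$. Theorem~\ref{T:dual} identifies $R_k(E,a)$ with the value of a Chebyshev problem on this set. When $E$ is the unit disk, the set is the distinguished boundary of the symmetrized bidisc, and the pencil $A-\mu A^*$ that we use belongs to the model theory of Agler and Young \cite{AY1,AY2}. We do not claim the set or the pencil as new. The duality argument follows Sarason \cite{Sa}. Probability measures attached to extremal functions and vectors of a fixed matrix appear in \cite[Theorem~4.5]{B+}; our measure lives on lines and produces the matrix.

In Section~\ref{sec:asym}, we solve the Chebyshev problem asymptotically. The upper bound uses weighted Faber polynomials, in the tradition of Widom \cite{Wi}. The device of making the weight small at corners is used in \cite{MRW}. The closest scalar analogue of \eqref{E:c} is the limit of the normalized Chebyshev norms on an analytic Jordan arc. That limit was conjectured by Christiansen, Simon and Zinchenko and established by Buchecker, Eichinger, Rubin and Wennman \cite{BERW}. There, the two sides of the arc play the part of the two ends of a chord.

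In Section~\ref{sec:ex}, we show that $1<c(E,a)\le2$, with equality on the right only when $\partial E$ is an ellipse and $a=\infty$. So the factor $2$ in \eqref{E:Beck} is never asymptotically sharp. We also evaluate \eqref{E:c} for disks. Our arguments do not give a rate of convergence, which leaves the following question:

\begin{question}
If $\partial E$ is analytic, does $R_k(E,a)$ converge to $c(E,a)$ geometrically?
\end{question}

\section{Worst-Case Residuals via Functions of Lines}\label{sec:lines}

From now on $E$ and $a$ are fixed, and we write $R_k=R_k(E,a)$ and $c=c(E,a)$. Normalized Lebesgue measure on the unit circle $\T$ is denoted by $m$. For $|\mu|\le1$, put
\[
E_\mu=\{z-\mu\bar z:z\in E\},\qquad A_\mu=A-\mu A^*.
\]
Note that $W(A_\mu)=\{z-\mu\bar z:z\in W(A)\}$. If $\mu=e^{2i\theta}$, then the level sets of $z\mapsto z-\mu\bar z$ are the lines with direction $e^{i\theta}$. We call $\mu$ the \emph{parameter} of these lines. The compact set
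\[
\Lambda=\{(\lambda,\mu):\mu\in\T,\ \lambda\in E_\mu\}
\]
is therefore the set of lines that meet $E$. On $\Lambda$ we have $\bar\lambda=-\bar\mu\lambda$.

\subsection{A Scalar Extremal Problem}

We compare $R_k$ with the two quantities
\begin{align*}
I_k&=\inf\Big\{\sup_{W(A)\subseteq E}\|p(A)\|:\ p\in\mathcal P_k,\ L_k(p)=1\Big\},\\
M_k&=\inf\Big\{\max_\Lambda|Q|:\ Q\in\C[\lambda,\mu],\ Q(\cdot,0)\in\mathcal P_k,\ L_k(Q(\cdot,0))=1\Big\}.
\end{align*}
In $I_k$ one polynomial must serve for all matrices and vectors. Taking $1\times1$ matrices and applying the maximum principle to $p/\Phi^k$, we see that $I_k\ge1$.

\begin{theorem}\label{T:dual}
For every $k\ge1$, we have $R_k=I_k=M_k$. The supremum in \eqref{E:R} is attained by a matrix of order at most $k+1$.
\end{theorem}

\begin{proof}
Clearly $R_k\le I_k$. Let $W(A)\subseteq E$ and $Q\in\C[\lambda,\mu]$. Since $\mu\mapsto Q(A_\mu,\mu)$ is a matrix polynomial,
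\[
Q(A,0)=\int_\T Q(A_\mu,\mu)\,dm(\mu).
\]
For $\mu\in\T$ we have $A_\mu^*=-\bar\mu A_\mu$, so $A_\mu$ is normal, with spectrum in $E_\mu$. Hence $\|Q(A,0)\|\le\max_\Lambda|Q|$, and $I_k\le M_k$.

It remains to produce a matrix that attains $M_k$. Let $\mathcal N$ be the space of those $Q$ for which $Q(\cdot,0)\in\mathcal P_k$ and $L_k(Q(\cdot,0))=0$. If $p\in\mathcal P_k$ and $L_k(p)=1$, then $M_k$ is the distance in $C(\Lambda)$ from $p(\lambda)$ to $\mathcal N$. By the Hahn--Banach theorem, there are a probability measure $\nu$ on $\Lambda$ and a unimodular function $y$ such that, in $L^2(\nu)$,
\[
y\perp\mathcal N\qquad\text{and}\qquad\langle p,y\rangle=M_k\quad\text{for every such }p.
\]
Let $\mathcal K$ be the closure of $\C[\lambda,\mu]$ in $L^2(\nu)$, let $H=\mathcal K\ominus\mu\mathcal K$, and let $P$ be the orthogonal projection onto $H$. Define $Bf=P(\lambda f)$ for $f\in H$, and set $x=P1$. Since $\mu\mathcal K$ is invariant under multiplication by $\lambda$, we have $p(B)x=Pp$. Since $\mu\C[\lambda,\mu]\subseteq\mathcal N$, we have $y\perp\mu\mathcal K$. Therefore
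\begin{equation}\label{E:big}
\|p(B)x\|\ge|\langle Pp,y\rangle|=|\langle p,y\rangle|=M_k
\quad\text{ whenever }p\in\mathcal P_k,\ L_k(p)=1.
\end{equation}

We claim that $W(B)\subseteq E$. Let $f\in H$ be a unit vector and put $z_0=\langle\lambda f,f\rangle$. For $n\ge1$, the vector $f$ is orthogonal to $\mu^nf$ and to $\mu^n\lambda f$. Together with $\bar\lambda=-\bar\mu\lambda$, this gives
\[
\int\varphi(\mu)|f|^2\,d\nu=\int\varphi\,dm,\qquad
\int\lambda\,\varphi(\mu)|f|^2\,d\nu=\int(z_0-\mu\bar z_0)\,\varphi(\mu)\,dm
\]
for each $\varphi(\mu)=\mu^n$ with $n\in\mathbb Z$, and so for each trigonometric polynomial $\varphi$. Let $\varphi$ run through the Fej\'er kernels centered at $\mu_0\in\T$. Any weak limit of the probability measures $\varphi|f|^2d\nu$ is carried by the convex set $E_{\mu_0}\times\{\mu_0\}$. Hence $z_0-\mu_0\bar z_0\in E_{\mu_0}$. Thus every line through $z_0$ meets $E$, and $z_0\in E$ by convexity.

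Finally, let $A$ be the compression of $B$ to the span of $x,Bx,\dots,B^kx$. Then $W(A)\subseteq E$, and $p(A)x=p(B)x$ for $p\in\mathcal P_k$. As $0<\|x\|\le1$, the pair $A$, $b=x/\|x\|$ shows by \eqref{E:big} that $R_k\ge M_k$.
\end{proof}

\subsection{Chords and Entropy}

The map $\Phi$ extends to a homeomorphism of $\partial E$ onto $\T$. Since $\partial E$ is rectifiable, the theorem of F. and M. Riesz shows that $\arg\Phi$ is an absolutely continuous function of arclength, with positive derivative almost everywhere \cite[Chapter~6]{Po}. In particular, $\omega'>0$ almost everywhere.

Let $Y$ be the set of pairs $(\sigma,\mu)\in\partial E\times\T$ for which the line through $\sigma$ with parameter $\mu$ meets $E^\circ$. This set is open, and it has full measure for
\[
\PP=\omega\times m.
\]
For $(\sigma,\mu)\in Y$, the line meets $\partial E$ in exactly one other point $\tilde\sigma$. The map $(\sigma,\mu)\mapsto(\tilde\sigma,\mu)$ is a continuous involution of $Y$. For a function $f$ on $Y$, we write
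\[
\tilde f(\sigma,\mu)=f(\tilde\sigma,\mu).
\]
We also write $w=\Phi(\sigma)$, so that $\tilde w=\Phi(\tilde\sigma)$.

We may use $(\sigma,\zeta)=(\sigma,\tilde\sigma)$ as coordinates on $Y$. Then $Y$ becomes the set of pairs that bound a chord through $E^\circ$, which agrees with $\{\rho>0\}$ up to a null set. We have $\mu=e^{2i\arg(\zeta-\sigma)}$ and $d_\zeta\arg(\zeta-\sigma)=\pi K(\sigma,\zeta)\,ds(\zeta)$. This has two consequences.

First, if $\partial E$ has a tangent at $\sigma$, then $\mu\mapsto\tilde\sigma$ is defined on $\T$ minus one point, preserves orientation, and is locally bi-Lipschitz. Second,
\[
d\PP=\rho(\sigma,\zeta)\,ds(\sigma)\,ds(\zeta).
\]
The involution interchanges $\sigma$ and $\zeta$, so it carries $\PP$ to the equivalent measure $\tilde\rho\,ds\,ds$. Definition \eqref{E:c} now reads
\[
\log c=-\int\log t_*\,d\PP,\qquad\text{where }\ t_*=\frac{\rho}{\rho+\tilde\rho}.
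\]
Note that $t_*+\tilde t_*=1$.

\begin{lemma}\label{L:gibbs}
We have $1<c\le2$, and $c=2$ if and only if $\rho=\tilde\rho$ almost everywhere. If $t\ge0$ is measurable and $t+\tilde t\le1$ almost everywhere, then
\[
\int\log t\,d\PP\le-\log c.
\]
\end{lemma}

\begin{proof}
Since $t_*<1$ almost everywhere, $c>1$. For any measurable $t\ge0$,
\[
\int\frac{t}{t_*}\,d\PP=\iint t\,(\rho+\tilde\rho)\,ds\,ds=\int(t+\tilde t)\,d\PP.
\]
Take $t=1$ and apply Jensen's inequality. This gives $c\le2$, with equality exactly when $t_*$ is constant, that is, when $t_*=1/2$. If $t+\tilde t\le1$, then Jensen's inequality gives $\int\log(t/t_*)\,d\PP\le0$.
\end{proof}

\section{Asymptotics of the Worst-Case Residual}\label{sec:asym}

We can now state the main result.

\begin{theorem}\label{T:main}
Let $E\subset\C$ be compact and convex with nonempty interior, and let $a\in\widehat\C\setminus E$. Then
\[
\lim_{k\to\infty}R_k(E,a)=c(E,a),
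\]
where $c(E,a)$ is given by \eqref{E:c}.
\end{theorem}

Suppose that $A$ is an upper Hessenberg matrix of order $k+1$. The minimum of $\|p(A)e_1\|$ over monic $p$ of degree $k$ is then the modulus of the product of the subdiagonal entries. So the cases $a=0$ and $a=\infty$ of Theorems \ref{T:dual} and \ref{T:main} give the following.

\begin{corollary}
Let $E$ be as in Theorem~\ref{T:main}, and let $k\to\infty$.
\begin{enumerate}
\item If $0\notin E$, then the largest relative GMRES residual at step $k$, over all $A$ with $W(A)\subseteq E$ and all $b\ne0$, equals $\big(c(E,0)+o(1)\big)\gamma^k$.
\item The largest value of $|a_{21}a_{32}\cdots a_{k+1,k}|$, over all upper Hessenberg matrices $A=(a_{ij})$ of order $k+1$ with $W(A)\subseteq E$, equals $\big(c(E,\infty)+o(1)\big)\capa(E)^k$.
\end{enumerate}
\end{corollary}

\begin{remark}
The extremal matrix depends on $k$. The direct sum of these matrices is a single bounded operator, with numerical range in $E$, for which the worst case is reached at every step $k$ by a suitable vector $b$.
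\end{remark}

By Theorem~\ref{T:dual}, it suffices to prove that $\liminf M_k\ge c$ and $\limsup I_k\le c$. We treat these in turn.

\subsection{Lower Bounds via Weak Limits}

Along a pencil of lines through $\sigma$, a polynomial in $(\lambda,\mu)$ has only nonnegative frequencies in $\mu$. The other endpoint winds in the positive direction. The next lemma turns these two facts into asymptotic orthogonality.

\begin{lemma}\label{L:osc}
Let $u_k$ be measurable functions on $\partial E\times\T$ such that $|u_k|\le1$ and $u_k(\sigma,\cdot)\in H^\infty(\D)$ for every $\sigma$. Then, for each integer $n\ge1$, we have $u_k\tilde w^{kn}\to0$ weak-$*$ in $L^\infty(\PP)$.
\end{lemma}

\begin{proof}
It is enough to test against bounded functions. By dominated convergence, we may also fix a point $\sigma$ at which $\partial E$ has a tangent. Write $\mu=e^{i\theta}$ and $\tilde w=e^{i\varphi(\theta)}$. By the discussion in Section~\ref{sec:lines}, $\varphi'$ exists and is positive almost everywhere.

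Let $v\in L^\infty(\T)$ and $g_N=e^{iN\varphi}v$. As $u_k(\sigma,\cdot)$ has no negative frequencies,
\[
\Big|\int u_k(\sigma,\cdot)\,g_N\,dm\Big|^2\le\sum_{j\le0}|\widehat{g_N}(j)|^2.
\]
We show that the right-hand side tends to $0$ as $N\to\infty$. Consider the measures $\kappa_N=\sum_j|\widehat{g_N}(j)|^2\delta_{j/N}$ on $\mathbb R$. For real $x$, Parseval's identity, continuity of translation in $L^2$, and dominated convergence give
\[
\int e^{ix\xi}\,d\kappa_N(\xi)=\int g_N(\theta+x/N)\,\overline{g_N(\theta)}\,\frac{d\theta}{2\pi}
\longrightarrow\int e^{ix\varphi'}|v|^2\,dm.
\]
By L\'evy's continuity theorem, $\kappa_N$ converges weakly to the image of $|v|^2dm$ under $\varphi'$. That measure gives no mass to the closed set $(-\infty,0]$. Hence $\kappa_N((-\infty,0])\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:main}]
Let $Q_k\in\C[\lambda,\mu]$ satisfy $\max_\Lambda|Q_k|\le1$ and $p_k:=Q_k(\cdot,0)\in\mathcal P_k$. We must show that $\limsup|L_k(p_k)|\le1/c$. Put
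\[
f_k(\sigma,\mu)=Q_k(\sigma-\mu\bar\sigma,\mu).
\]
This is a polynomial in $\mu$ with constant term $p_k(\sigma)$, and $|f_k|\le1$ on $\partial E\times\T$. It depends only on the line, so $\tilde f_k=f_k$.

Pass to a subsequence along which $|L_k(p_k)|$ tends to its upper limit and $w^{-k}f_k\to G$ weak-$*$ in $L^\infty(\PP)$. The involution carries $\PP$ to an equivalent measure, so it preserves weak-$*$ convergence. Hence $\tilde w^{-k}f_k\to\tilde G$.

For almost every $\sigma$, the function $G(\sigma,\cdot)$ belongs to $H^\infty(\D)$. Its value $h(\sigma)=\int G(\sigma,\cdot)\,dm$ at the origin is the weak-$*$ limit of $p_k/\Phi^k$. Therefore $h$ is the boundary function of a bounded holomorphic function on $\widehat\C\setminus E$, and $L_k(p_k)\to h(a)$. Applying Jensen's inequality in each variable, we obtain
\begin{equation}\label{E:jensen}
\log|h(a)|\le\int\log|h|\,d\omega\le\int\log|G|\,d\PP.
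\end{equation}
By Lemma~\ref{L:gibbs}, it only remains to prove that
\begin{equation}\label{E:sum}
|G|+|\tilde G|\le1\quad\text{almost everywhere.}
\end{equation}

Choose a unimodular measurable function $\alpha$ with $\alpha G=|G|$, and set $X_k=\alpha w^{-k}$. Fix $N\ge2$ and define
\[
T_k=\sum_{|n|<N}\Big(1-\frac{|n|}{N}\Big)X_k^{\,1-n}\tilde X_k^{\,n}.
\]
This is $X_k$ times the Fej\'er kernel evaluated at $\tilde X_k/X_k$. That kernel is nonnegative, so
\[
|T_k|=\sum_{|n|<N}\Big(1-\frac{|n|}{N}\Big)(\tilde X_k/X_k)^n.
\]
By Lemma~\ref{L:osc} with $u_k=w^{-kn}$, and by complex conjugation, each term with $n\neq0$ tends to $0$ weak-$*$. Thus $|T_k|\to1$ weak-$*$.

Now consider the terms of $f_kT_k$. We have $f_kX_k\to|G|$ and $f_k\tilde X_k\to|\tilde G|$. The term with index $-n\le-1$ is a fixed bounded function times $f_kw^{-k(n+1)}\tilde w^{kn}$, so it tends to $0$ by Lemma~\ref{L:osc}. The term with index $n+1\ge2$ is a fixed bounded function times $f_k\tilde w^{-k(n+1)}w^{kn}$. This is the image of the previous expression under the involution, so it also tends to $0$. Consequently,
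\[
f_kT_k\longrightarrow|G|+\Big(1-\frac1N\Big)|\tilde G|\quad\text{weak-}*.
\]
Since $\Re(f_kT_k)\le|T_k|$, this limit is at most $1$. Letting $N\to\infty$ gives \eqref{E:sum}.
\end{proof}

\subsection{Upper Bounds via Weighted Faber Polynomials}

We now run the preceding argument backwards. We first find a function $G$ that nearly gives equality in \eqref{E:jensen} and Lemma~\ref{L:gibbs}, and then we build polynomials from it.

Call a function on $\partial E\times\T$ \emph{admissible} if it has the form
\[
G=\sum_{j=0}^Jg_j\,\mu^j,
\]
where each $g_j$ is a trigonometric polynomial in $w$ and $g_0$ is a polynomial in $1/w$. Then $g_0$ extends holomorphically to $\widehat\C\setminus E$, and $g_0(a)=\int G\,d\PP$. The admissible functions form an algebra, on which $G\mapsto g_0(a)$ is multiplicative.

\begin{lemma}\label{L:weight}
For each $\varepsilon\in(0,1)$ there is an admissible $G$ such that $|G|+|\tilde G|\le1$ at every point of $Y$ and $|g_0(a)|\ge(1-\varepsilon)/c$.
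\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/2)$ and put $t_\delta=\delta+(1-2\delta)t_*$, so that $t_\delta+\tilde t_\delta=1$. Choose continuous functions $u_n:\partial E\times\T\to[\delta,1-\delta]$ that converge to $t_\delta$ almost everywhere. Choose also continuous functions $\psi_n:\partial E\times\T\to[0,1]$, compactly supported in $Y$, that converge to $1$ on $Y$. Then
\[
t_n=\delta+\psi_n\Big(\frac{u_n+1-\tilde u_n}{2}-\delta\Big)
\]
is continuous on $\partial E\times\T$ and takes values in $[\delta,1-\delta]$. Moreover, $t_n+\tilde t_n\le1$ on $Y$, and $t_n\to t_\delta$ almost everywhere. For large $n$, the function $t=t_n$ therefore satisfies
\[
\int\log t\,d\PP\ge\log(1-2\delta)-\log c-\delta.
\]

Take a real trigonometric polynomial $u$ in $(w,\mu)$ with $\log t-2\delta\le u\le\log t-\delta$. We can write $u=\Re v$ with $v$ admissible. Then $|e^v|+|e^{\tilde v}|\le e^{-\delta}$ on $Y$, and
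\[
\Big|\exp\int v\,d\PP\Big|=\exp\int u\,d\PP\ge\frac{(1-2\delta)e^{-3\delta}}{c}.
\]
If $\delta$ is small, we may take for $G$ a sufficiently long partial sum of the series $\sum v^n/n!$.
\end{proof}

Next we introduce Cauchy integrals over the curves $\partial E_\mu$. For $g\in C(\partial E)$, $|\mu|<1$ and $\lambda\in E_\mu^\circ$, define
\[
\Ca g(\lambda,\mu)=\frac1{2\pi i}\int_{\partial E}g(\sigma)\,\frac{d\sigma-\mu\,d\bar\sigma}{\sigma-\mu\bar\sigma-\lambda}.
\]
At $\mu=0$ we recover the Faber polynomials:
\begin{equation}\label{E:faber}
\Ca(w^n)(\cdot,0)=F_n\quad(n\ge0),\qquad\Ca(w^n)(\cdot,0)=0\quad(n<0).
\end{equation}
For $z\in E^\circ$, let $\vartheta=\vartheta_z(\sigma)=\arg(\sigma-z)$. This increases by $2\pi$ along $\partial E$. If $\lambda=z-\mu\bar z$, then $\sigma-\mu\bar\sigma-\lambda=(\sigma-z)(1-\mu e^{-2i\vartheta})$. Taking logarithmic differentials, we find that
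\begin{equation}\label{E:split}
\Ca g(z-\mu\bar z,\mu)=\Ca g(z,0)+\frac1\pi\int_{\partial E}g\,\frac{\mu e^{-2i\vartheta}}{1-\mu e^{-2i\vartheta}}\,d\vartheta.
\end{equation}

If $W(A)\subset E^\circ$, then $\mu\mapsto\Ca g(A_\mu,\mu)$ is holomorphic on $\D$. We denote its $j$th Taylor coefficient by $\Ca_jg(A)$. If $\mu\in\T$ and the line $(\lambda,\mu)$ meets $E^\circ$, we let $g^\sharp_\mu(\lambda)$ be the sum of the values of $g$ at the two points where this line meets $\partial E$. Since $A_\mu$ is normal, $g^\sharp_\mu(A_\mu)$ is defined.

\begin{lemma}\label{L:ident}
Let $g\in C(\partial E)$ and $W(A)\subset E^\circ$. Then
\[
\int_\T\mu^j\,g^\sharp_\mu(A_\mu)\,dm(\mu)=
\begin{cases}
\Ca g(A,0)+\big(\Ca_0\bar g(A)\big)^*&\text{if }j=0,\\
\big(\Ca_j\bar g(A)\big)^*&\text{if }j\ge1.
\end{cases}
\]
\end{lemma}

\begin{proof}
For fixed $A$, both sides are continuous in $g$ for the uniform norm. So we may suppose that $g$ is Lipschitz. Put $W=W(A)$. For $z\in W$, the function $g$ is then Lipschitz in the variable $\vartheta_z$, uniformly in $z$.

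By \eqref{E:split}, we have
\[
\Ca g(z-\mu\bar z,\mu)=\Ca g(z,0)+\sum_{n\ge1}c_n(z)\mu^n,\qquad
c_n(z)=\frac1\pi\int_{\partial E}g\,e^{-2in\vartheta}\,d\vartheta.
\]
The $c_n$ are continuous and $\sum n^2|c_n|^2$ is bounded on $W$. Hence the series converges uniformly on $W\times\overline\D$. For $n\in\mathbb Z$, the number $c_n(z)$ is the $n$th Fourier coefficient of $\mu\mapsto g_\mu^\sharp(z-\mu\bar z)$. Also $\Ca g(z,0)+\overline{\Ca\bar g(z,0)}=c_0(z)$. So the boundary values satisfy
\begin{equation}\label{E:bdry}
\Ca g+\overline{\Ca\bar g}=g^\sharp_\mu\qquad(\mu\in\T).
\end{equation}

We check that, for $\mu\in\T$, the boundary value of $\Ca g$ depends on $z$ only through $z-\mu\bar z$. Integration by parts gives
\[
\big|\partial_\lambda\Ca g(z-r\mu\bar z,r\mu)\big|
\le\frac1{2\pi}\int_{\partial E}\frac{|dg|}{|\sigma-z|\,|1-r\mu e^{-2i\vartheta}|}
=O\Big(\log\frac1{1-r}\Big)\qquad(r\to1^-),
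\]
uniformly for $z\in W$. If $z,z'\in W$ and $z-\mu\bar z=z'-\mu\bar z'$, then $z-r\mu\bar z$ and $z'-r\mu\bar z'$ differ by $(1-r)(z-z')$. Since $W$ is convex, the two boundary values agree. It follows that $\Ca g$ is a continuous function on the compact set $\{(z-\mu\bar z,\mu):z\in W,\ |\mu|\le1\}$. In particular, $\Ca g(A_\mu,\mu)$ is bounded on $\D$, by \eqref{E:CP}.

Fix $\mu\in\T$ and $\varepsilon>0$. Choose a polynomial $q$ within $\varepsilon$ of $\Ca g(\cdot,\mu)$ on the segment $W(A_\mu)$. For $r$ close to $1$, it is within $2\varepsilon$ of $\Ca g(\cdot,r\mu)$ on $W(A_{r\mu})$. By \eqref{E:CP}, and because $q(A_{r\mu})\to q(A_\mu)$, we conclude that $\Ca g(A_{r\mu},r\mu)\to\Ca g(A_\mu,\mu)$ as $r\to1$. The same holds for $\bar g$.

By \eqref{E:bdry}, the bounded harmonic function $\Ca g(A_\mu,\mu)+\Ca\bar g(A_\mu,\mu)^*$ on $\D$ thus has radial limits $g^\sharp_\mu(A_\mu)$. Comparing Fourier coefficients completes the proof.
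\end{proof}

The adjoint terms in Lemma~\ref{L:ident} are small when $g$ has high positive frequency and is small at the sharpest corners of $E$. This is the content of the following scalar estimate, which is proved in Section~\ref{sec:app}.

\begin{lemma}\label{L:flat}
For each $\varepsilon>0$ there is a finite nonempty set $S\subset\partial E$ such that every trigonometric polynomial $g$ in $w$ satisfies
\[
\limsup_{k\to\infty}\ \sup_{z\in E^\circ,\ |\mu|\le1/2}\big|\Ca(gw^{-k})(z-\mu\bar z,\mu)\big|
\le\varepsilon\|g\|_\infty+2\max_S|g|.
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:main}]
Fix $\varepsilon\in(0,1)$, and take $G=\sum_{j=0}^Jg_j\mu^j$ from Lemma~\ref{L:weight}. Put $\varepsilon_1=\varepsilon/\sum_j2^j\|g_j\|_\infty$, and let $S$ be the set that Lemma~\ref{L:flat} provides for $\varepsilon_1$. There is a polynomial $\chi$ in $1/w$ with
\[
\|\chi\|_\infty\le1,\qquad\max_S|\chi|\le\varepsilon_1,\qquad|\chi(a)|\ge1-\varepsilon.
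\]
Indeed, for small $\eta>0$, we can obtain it by uniform approximation of
\[
\prod_{\zeta\in S}\Big(\frac{1-\Phi(\zeta)/w}{2}\Big)^{\eta}.
\]

Set $h_j=w^k\chi g_j$ and $p_k=\Ca h_0(\cdot,0)$. If $\chi g_0=\sum_{i=0}^d\beta_iw^{-i}$ and $k\ge d$, then $p_k=\sum_i\beta_iF_{k-i}\in\mathcal P_k$, by \eqref{E:faber}. For finite $a$, Cauchy's formula shows that $F_n(a)-\Phi(a)^n$ is bounded in $n$. For $a=\infty$, we have $L_k(p_k)=\beta_0$. In both cases,
\begin{equation}\label{E:value}
L_k(p_k)\longrightarrow\chi(a)g_0(a),\qquad\text{and}\qquad|\chi(a)g_0(a)|\ge\frac{(1-\varepsilon)^2}{c}.
\end{equation}

Now let $W(A)\subset E^\circ$. On a line with parameter $\mu$ that meets $E^\circ$, we have
\[
\Big|\sum_{j=0}^J\mu^j(h_j)^\sharp_\mu\Big|=\big|w^k\chi G+\tilde w^k\tilde\chi\tilde G\big|\le|G|+|\tilde G|\le1.
\]
As $A_\mu$ is normal, it follows that $\|\sum_j\mu^j(h_j)_\mu^\sharp(A_\mu)\|\le1$ for $\mu\in\T$. Integrating and using Lemma~\ref{L:ident}, we obtain
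\[
\|p_k(A)\|\le1+\sum_{j=0}^J\|\Ca_j\overline{h_j}(A)\|.
\]
Cauchy's estimate on $|\mu|=1/2$, combined with \eqref{E:CP}, yields
\[
\|\Ca_j\overline{h_j}(A)\|\le(1+\sqrt2)\,2^j\sup_{z\in E^\circ,\ |\mu|=1/2}\big|\Ca(\overline{\chi g_j}\,w^{-k})(z-\mu\bar z,\mu)\big|.
\]
The right-hand side does not involve $A$. By Lemma~\ref{L:flat}, its upper limit is at most $3(1+\sqrt2)2^j\varepsilon_1\|g_j\|_\infty$. Every matrix with $W(A)\subseteq E$ is a limit of matrices with numerical range in $E^\circ$, and so
\[
\limsup_{k\to\infty}\ \sup_{W(A)\subseteq E}\|p_k(A)\|\le1+8\varepsilon.
\]
Together with \eqref{E:value}, this gives $\limsup I_k\le c(1+8\varepsilon)/(1-\varepsilon)^2$. Now let $\varepsilon\to0$.
\end{proof}

\section{Examples of Sharp Constants}\label{sec:ex}

We first decide when Beckermann's factor $2$ survives in the limit. Circles count as ellipses.

\begin{theorem}\label{T:two}
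We have $c(E,a)=2$ if and only if $\partial E$ is an ellipse and $a=\infty$. In particular, $1<c(E,0)<2$ whenever $0\notin E$.
\end{theorem}

\begin{proof}
Write $\cdot$ for the real inner product on $\C$, and put $N(\sigma)=n_\sigma/\omega'(\sigma)$. By Lemma~\ref{L:gibbs} and \eqref{E:rho}, we have $c=2$ if and only if
\begin{equation}\label{E:rev}
(\zeta-\sigma)\cdot N(\sigma)=(\sigma-\zeta)\cdot N(\zeta)\quad\text{for almost all }(\sigma,\zeta).
\end{equation}

Suppose that \eqref{E:rev} holds. Choose three noncollinear points $\zeta$ for which it holds for almost all $\sigma$. Solving the three equations shows that $N(\sigma)$ and $\sigma\cdot N(\sigma)$ agree almost everywhere with real-affine functions of $\sigma$. Hence the left-hand side of \eqref{E:rev} agrees almost everywhere with a function $B(\sigma,\zeta)$ on $\C\times\C$ that is real-affine in each variable. This function is nonzero, and it is symmetric by \eqref{E:rev}.

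Thus $q(z)=B(z,z)$ is a nonzero real polynomial of degree at most two. It vanishes on $\partial E$, which must therefore be an ellipse. Moreover, $\nabla q=2N$ almost everywhere on $\partial E$, so $d\omega$ is proportional to $ds/|\nabla q|$. Up to a rigid motion, the ellipse is $\alpha\cos\theta+i\beta\sin\theta$, and then $ds/|\nabla q|$ is proportional to $d\theta$. The Joukowski map shows that $d\theta/2\pi$ is harmonic measure at $\infty$. Hence $a=\infty$.

Conversely, let $\partial E$ be the ellipse $\{q=0\}$ and let $a=\infty$. The same computation shows that $N$ is a constant multiple of $\nabla q$, and \eqref{E:rev} follows.
\end{proof}

For a disk, one of the two integrals in \eqref{E:c} can be evaluated.

\begin{example}
Let $E=\{z:|z-1|\le\gamma\}$ with $0<\gamma<1$, and let $a=0$. Here $K$ is constant. Parametrize the boundary by $1-\gamma e^{i\theta}$, and put $D(\theta)=|1-\gamma e^{i\theta}|^2$. Then $d\omega=(1-\gamma^2)\,d\theta/(2\pi D(\theta))$. For the chord from $\theta$ to $\varphi$, we have $1/t_*=1+D(\theta)/D(\varphi)$. Integrating over $\varphi$, we obtain
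\[
\log c(E,0)=\int_0^{2\pi}\frac{1-\gamma^2}{D(\theta)}\,\log\Big(q(\theta)+\sqrt{q(\theta)^2-\gamma^2}\Big)\frac{d\theta}{2\pi},
\qquad q(\theta)=1+\gamma^2-\gamma\cos\theta.
\]
Consequently, $c(E,0)=2-\gamma^2+O(\gamma^4)$ as $\gamma\to0$, while $c(E,0)\to1$ as $\gamma\to1$. So nonnormality costs nearly the full factor $2$ when convergence is fast, and almost nothing when it is slow.
\end{example}

Theorem~\ref{T:main} also applies to the circular segment $\{z:|z|\le1,\ \Re z\ge\cos\beta\}$, which underlies the improvements of Elman's bound in \cite{Be,BGT}. Elman's own hypothesis is stronger, since it bounds the norm of $A$ rather than its numerical radius. This suggests a further problem:

\begin{question}
How does the constant change if one assumes $\|A\|\le1$ in addition to $W(A)\subseteq E$?
\end{question}

\section{Appendix}\label{sec:app}

Here we prove Lemma~\ref{L:flat}. Let $\Psi=\Phi^{-1}$, and parametrize $\partial E$ by $\sigma(\theta)=\Psi(e^{i\theta})$, which is absolutely continuous. The tangent angle $\tau(\theta)=\arg\sigma'(\theta)$ is nondecreasing, and the measure $d\tau$ has total mass $2\pi$. We use the Schwarz--Christoffel formula for convex sets, which is the integrated Herglotz representation of $1+w\Psi''/\Psi'$. It gives
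\begin{equation}\label{E:SC}
\log|\sigma'(\theta)|=\log\capa(E)+\frac1\pi\int_0^{2\pi}\log|e^{i\theta}-e^{it}|\,d\tau(t)\quad\text{almost everywhere.}
\end{equation}
For $|\mu|\le1/2$, put $\kappa_\mu(\vartheta)=\mu e^{-2i\vartheta}/(1-\mu e^{-2i\vartheta})$, and note that $|\kappa_\mu|\le1$. We begin with a local estimate on arcs that turn very little.

\begin{lemma}\label{L:local}
For each $\varepsilon>0$ there is a $\delta>0$ with the following property. If $I$ is a closed interval with center $\theta_0$ and $d\tau(I)<\delta$, then all $z\in E^\circ$ sufficiently close to $\sigma(\theta_0)$ satisfy
\[
\Big|\int_Ie^{-ik\theta}\,\kappa_\mu(\vartheta_z)\,d\vartheta_z\Big|<\varepsilon\quad\text{ for all }k\ge0,\ |\mu|\le1/2.
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are intervals $I_n$ with $\delta_n:=d\tau(I_n)\to0$, and triples $(z_n,k_n,\mu_n)$ that violate the inequality. Each $z_n$ can be taken as close as we wish to the image of the center of $I_n$.

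Let $\sigma(\theta_n)$ be a point of $\partial E$ nearest to $z_n$. Let $r_n>0$ be the least number with $|\sigma(\theta_n+r_n)-\sigma(\theta_n)|=|z_n-\sigma(\theta_n)|$. We may arrange that $r_n$, and the distance from $\theta_n$ to the center of $I_n$, are both at most $|I_n|/n$. Rescale by setting
\[
\Gamma_n(x)=\frac{\sigma(\theta_n+r_nx)-\sigma(\theta_n)}{\sigma(\theta_n+r_n)-\sigma(\theta_n)},\qquad
z_n'=\frac{z_n-\sigma(\theta_n)}{\sigma(\theta_n+r_n)-\sigma(\theta_n)}.
\]

We claim that $\Gamma_n'\to1$ in $L^1(-R,R)$ for every $R\ge1$. By \eqref{E:SC}, $|\Gamma_n'(x)|$ is a constant multiple of $e^{v_n(x)}$, where
\[
v_n(x)=\frac1\pi\int\ell_n(x,t)\,d\tau(t),\qquad
\ell_n(x,t)=\log\frac{|e^{i(\theta_n+r_nx)}-e^{it}|}{r_n+|e^{i\theta_n}-e^{it}|}.
\]
For $|x|\le R$, we have $\ell_n\le\log R$. If $|e^{i\theta_n}-e^{it}|\ge2Rr_n$, then $\ell_n\ge-\log3$. Otherwise, for large $n$, we have $\ell_n\ge\log|x-y|-C_R$, where $y=(t-\theta_n)/r_n$ is bounded. Hence $\int_{-R}^R|\ell_n(x,t)|\,dx$ is bounded uniformly in $n$ and $t$. Furthermore, $\ell_n\to0$ uniformly for $|x|\le R$ and $t$ outside $I_n$ (modulo $2\pi$).

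Since $\delta_n\to0$, it follows that $v_n\to0$ in $L^1(-R,R)$. The $v_n$ are uniformly bounded above there, so $e^{v_n}\to1$ in $L^1(-R,R)$. The argument of $\Gamma_n'$ varies by at most $\delta_n$ on $(-R,R)$, and $\int_0^1\Gamma_n'=1$. This proves the claim.

In particular, $\Gamma_n(x)\to x$ locally uniformly. We have $|z_n'|=1$ and $|\Gamma_n-z_n'|\ge1$, so the only possible limit points of $z_n'$ are $\pm i$. The function $\phi_n=\arg(\Gamma_n-z_n')$ is nondecreasing, which forces $z_n'\to i$. Therefore
\[
\phi_n\to\arg(x-i)\ \text{ locally uniformly},\qquad
\phi_n'\to\frac1{1+x^2}\ \text{ in }L^1_{\mathrm{loc}}(\mathbb R).
\]
Because $0<\tau-\vartheta_{z_n}<\pi$, the total increase of $\vartheta_{z_n}$ over $I_n$ is at most $\pi+\delta_n$. Since $\int_{\mathbb R}dx/(1+x^2)=\pi$, no mass escapes to infinity. So the restriction of $\phi_n'$ to the rescaled interval $I_n$ converges to $1/(1+x^2)$ in $L^1(\mathbb R)$.

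The angles $\vartheta_{z_n}$ and $\phi_n$ differ by a constant, which we absorb by rotating $\mu_n$. Up to a unimodular factor and an error tending to $0$, our integral is thus
\[
\int_{\mathbb R}e^{-ik_nr_nx}\,\kappa_{\mu_n}(\arg(x-i))\,\frac{dx}{1+x^2}
=\int_{\mathbb R}\frac{\mu_n\,e^{-ik_nr_nx}\,dx}{(x-i)\big((x-i)-\mu_n(x+i)\big)}.
\]
The last integrand is holomorphic and $O(|x|^{-2})$ in the closed lower half-plane, where $|x+i|\le|x-i|$. So the integral vanishes, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:flat}]
Take $\delta$ from Lemma~\ref{L:local}. Let $S$ be any finite nonempty subset of $\partial E$ containing all points at which $\tau$ jumps by at least $\delta$. For large $k$, equations \eqref{E:faber} and \eqref{E:split} give
\[
\Ca(gw^{-k})(z-\mu\bar z,\mu)=\frac1\pi\int_0^{2\pi}e^{-ik\theta}\,g(\sigma(\theta))\,\kappa_\mu(\vartheta_z)\,\Im\frac{\sigma'(\theta)}{\sigma(\theta)-z}\,d\theta.
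\]
Choose $k_n\to\infty$, $z_n\to z_*\in E$ and $\mu_n\to\mu_*$ along which the upper limit in the lemma is reached.

If $z_*\in E^\circ$, then the functions multiplying $e^{-ik_n\theta}$ converge in $L^1$. The integrals then tend to $0$ by the Riemann--Lebesgue lemma.

If $z_*=\sigma(\theta_0)$, let $I$ be a short closed interval centered at $\theta_0$. For the same reason, the contribution from outside $I$ tends to $0$. On $I$, replacing $g$ by $g(z_*)$ causes an error of at most twice the oscillation of $g$ on $\sigma(I)$. If $z_*\in S$, the remaining term has modulus at most $2|g(z_*)|$. If $z_*\notin S$, then $d\tau(I)<\delta$ once $I$ is short enough. In that case, Lemma~\ref{L:local} bounds the remaining term by $\varepsilon|g(z_*)|/\pi$ for large $n$. Shrinking $I$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY1} J. Agler and N. J. Young, A commutant lifting theorem for a domain in $\mathbb C^2$ and spectral interpolation, \emph{J. Funct. Anal.} 161 (1999), 452--477.

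\bibitem{AY2} J. Agler and N. J. Young, A model theory for $\Gamma$-contractions, \emph{J. Operator Theory} 49 (2003), 45--60.

\bibitem{Be} B. Beckermann, Image num\'erique, GMRES et polyn\^omes de Faber, \emph{C. R. Math. Acad. Sci. Paris} 340 (2005), 855--860.

\bibitem{BC} B. Beckermann and M. Crouzeix, Faber polynomials of matrices for non-convex sets, arXiv:1310.1356.

\bibitem{BGT} B. Beckermann, S. A. Goreinov and E. E. Tyrtyshnikov, Some remarks on the Elman estimate for GMRES, \emph{SIAM J. Matrix Anal. Appl.} 27 (2005), 772--778.

\bibitem{B+} K. Bickel, P. Gorkin, A. Greenbaum, T. Ransford, F. Schwenninger and E. Wegert, Crouzeix's conjecture and related problems, \emph{Comput. Methods Funct. Theory} 20 (2020), 701--728.

\bibitem{BERW} B. Buchecker, B. Eichinger, O. Rubin and A. Wennman, Chebyshev polynomials on a Jordan arc, arXiv:2608.13445.

\bibitem{CP} M. Crouzeix and C. Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, \emph{SIAM J. Matrix Anal. Appl.} 38 (2017), 649--655.

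\bibitem{Ei} M. Eiermann, Fields of values and iterative methods, \emph{Linear Algebra Appl.} 180 (1993), 167--197.

\bibitem{El} H. C. Elman, \emph{Iterative Methods for Large, Sparse, Nonsymmetric Systems of Linear Equations}, Ph.D. thesis, Yale University, 1982.

\bibitem{Em} M. Embree, How descriptive are GMRES convergence bounds?, arXiv:2209.01231.

\bibitem{Fa} G. Faber, \"Uber Tschebyscheffsche Polynome, \emph{J. Reine Angew. Math.} 150 (1920), 79--106.

\bibitem{GT} A. Greenbaum and L. N. Trefethen, GMRES/CR and Arnoldi/Lanczos as matrix approximation problems, \emph{SIAM J. Sci. Comput.} 15 (1994), 359--368.

\bibitem{Jin} S. Jin, The numerical range is a $2$-spectral set, Preprints.org, manuscript 202607.1919 (2026).

\bibitem{LS} E. Lorist and F. Schwenninger, A solution to Crouzeix's conjecture, arXiv:2608.03841.

\bibitem{MRW} E. Mi\~na-D\'iaz, O. Rubin and A. Wennman, Norms of Chebyshev and Faber polynomials on curves with corners and cusps, preprint, 2025.

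\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{SS} Y. Saad and M. H. Schultz, GMRES: a generalized minimal residual algorithm for solving nonsymmetric linear systems, \emph{SIAM J. Sci. Statist. Comput.} 7 (1986), 856--869.

\bibitem{Sa} D. Sarason, Generalized interpolation in $H^\infty$, \emph{Trans. Amer. Math. Soc.} 127 (1967), 179--203.

\bibitem{Wi} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, \emph{Adv. Math.} 3 (1969), 127--232.

\end{thebibliography}

\end{document}
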